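# The sharp threshold for infinite spin in the n-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yu proved that colliding and parabolic subsystems of the Newtonian $n$-body problem have no infinite spin. We extend this, with an explicit rate, from bodies to clusters of diameter $O(\varepsilon(|\log t|)\,t^{2/3})$ with arbitrary internal motion, provided $\int^\infty\varepsilon^2<\infty$. We then show that this condition is sharp, by constructing solutions of the eight-body problem in $\mathbb R^4$ that do have infinite spin.

## 1. Results

We consider Newton's equations for positive masses in $\mathbb R^d$, with mutual distances $r_{ij}$. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$.

**Previous work.** Moeckel and Montgomery [MM] excluded infinite spin for planar total collisions whose limiting central configuration is isolated. Extensions under the same assumption appear in [GSZ, WY1, PZ, YZ]. The best general result is that of Wang and Yu [WY2]. In every dimension, they prove that the normalized relative configuration of a group of bodies converges to one central configuration in two cases:

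* the group is a collision cluster;
* the group is *parabolic*: all its mutual distances are $\asymp t^{2/3}$, and all other bodies are at distance $\gtrsim t$.

They state no rate. Wu [Wu] has since obtained convergent expansions for expansive motions whose limiting central configurations are minimal.

In the general final evolution of the $n$-body problem [Sa, MS], the objects that separate like $t^{2/3}$ are clusters of bodies. A single bounded binary already puts a subsystem outside the results above. We determine how large the clusters may be.

A *gauge* is a nonincreasing function $\varepsilon:[1,\infty)\to(0,\infty)$ tending to $0$. Put $\tau=|\log t|$.

**Theorem A.** Consider a solution as $t\to\infty$ or as $t\to0^+$. Let $B_1,\dots,B_k$, $k\ge2$, be disjoint nonempty sets of bodies, with masses $M_a$ and centres of mass $c_a$. Let $c$ be the centre of mass of their union $B$. Suppose that, for a gauge $\varepsilon=\varepsilon(\tau)$,

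1. $|c_a-c_b|\asymp t^{2/3}$ for $a\ne b$;
2. each $B_a$ has diameter $O(\varepsilon t^{2/3})$;
3. all other bodies are at distance $\gtrsim\varepsilon^{-2/3}t^{2/3}$ from $B$.

If $\int^\infty\varepsilon^2\,d\tau<\infty$, then $Y=t^{-2/3}(c_a-c)_a$ converges to a single central configuration of the masses $M_a$. Moreover, for large $\tau$,
$$\int_\tau^\infty\Big|\frac{dY}{d\tau}\Big|\ \lesssim\ \tau^{-\gamma}+\int_{\tau/4}^\infty\varepsilon^2,\qquad \gamma=12^{-dk-k(k-1)/2}.$$

**Corollary.**

(a) In both cases of [WY2], the normalized configuration converges at rate $O(|\log t|^{-\gamma})$, however degenerate the limit. For collisions, $t$ is the time remaining.

(b) Suppose $q_i=A_it+O(t^{2/3})$ as $t\to\infty$, which by [MS] holds whenever $q=O(t)$. Suppose each $r_{ij}$ is either $\gtrsim t^{2/3}$ or $O(\varepsilon t^{2/3})$, where $\int^\infty\varepsilon^2<\infty$. Then every $(q_i-A_it)/t^{2/3}$ converges.

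**Theorem B.** Let $\varepsilon$ be a gauge such that $\tau^{3/5}\varepsilon(\tau)$ is nondecreasing. For suitable positive masses, the eight-body problem in $\mathbb R^4=\mathbb C^2$ has a collision-free solution on $[t_0,\infty)$ in which six bodies stay within $O(\varepsilon t^{2/3})$ of the origin and the other two are at $\pm(Re^{i\theta},0)$, where
$$R/t^{2/3}\to\kappa>0,\qquad -\dot\theta\asymp\frac{\varepsilon(\log t)^2}{t}.$$

This solution satisfies hypotheses 1–3 with three clusters. Modulo rotations, it converges to an Euler central configuration. If $\int^\infty\varepsilon^2=\infty$, it has **infinite spin**: $\theta\to-\infty$.

For example, clusters of size $t^{2/3}(\log t)^{-\beta}$ never permit infinite spin when $\beta>1/2$, and they can when $0<\beta\le1/2$. To my knowledge, these are the first examples of infinite spin for Newton's law. I do not prove sharpness in dimensions 2 and 3, and I do not claim that $\gamma$ is optimal.

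## 2. Proof of Theorem A

We use the Lyapunov function of Haraux and Jendoubi [HJ], as [WY2] does. Controlling a forcing term through the tail of its $L^2$ norm is an idea from [HT, CJ].

Expand the force between two clusters about their centres of mass. The linear terms vanish, so the error is $O(\varepsilon^2t^{-4/3})$. By hypothesis 3, the other bodies contribute a relative acceleration of the same order. Using the mass metric on $\mathbb R^{dk}$ and $'=d/d\tau$, we get
$$Y''+bY'=\nabla V(Y)+\xi,\qquad |\xi|\lesssim\varepsilon^2,\qquad V=\frac{|Y|^2}{9}+\sum_{a<a'}\frac{M_aM_{a'}}{|Y_a-Y_{a'}|}.$$
Here $b=1/3$ if $t\to\infty$, and $b=-1/3$ if $t\to0$.

The curve $Y$ stays in a compact collision-free set. The function $Y'+bY$ has bounded derivative and bounded means over unit intervals. Hence $Y'$ and $Y''$ are bounded.

The bounded function $W=\frac12|Y'|^2-V$ satisfies $W'=-b|Y'|^2+\langle\xi,Y'\rangle$, and $\xi\in L^1$. Therefore $Y'\in L^2$ and $W$ converges. It follows that $Y'\to0$ and that $V(Y)$ has a limit $V_\infty$.

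D'Acunto and Kurdyka [DK] proved that a polynomial $\mathcal P$ of degree $p$ in $l$ variables satisfies $|\mathcal P-\mathcal P(x_0)|^{\varrho}\lesssim|\nabla\mathcal P|$ near any critical point $x_0$, with $\varrho=1-1/(p(3p-3)^{l-1})$. Apply this to the quintic
$$\mathcal P(Y,w)=\frac{|Y|^2}9+\frac12\sum_{a<a'}M_aM_{a'}\big(3w_{aa'}-w_{aa'}^3|Y_a-Y_{a'}|^2\big).$$
At $w_{aa'}=1/|Y_a-Y_{a'}|$ we have $\mathcal P=V$, $\nabla_w\mathcal P=0$ and $\nabla_Y\mathcal P=\nabla V$. By compactness, for large $\tau$,
$$|V(Y)-V_\infty|^{1-\gamma}\lesssim|\nabla V(Y)|.$$

Put $u=|Y'|+|\nabla V|$ and $H=\operatorname{sgn}(b)(W+V_\infty)-\lambda\langle\nabla V,Y'\rangle$. Then $H\to0$ and
$$H'=-\tfrac13|Y'|^2-\lambda|\nabla V|^2+O(\lambda|Y'|u+|\xi|u).$$
For a small fixed $\lambda>0$, Young's inequality gives $H'\le-c_0u^2+C\varepsilon^4$ with $c_0>0$. Let $Z=\int_\tau^\infty u^2$ and $g=\int_\tau^\infty\varepsilon^4$. Since $u$ is bounded,
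$$Z\lesssim |H|+g\lesssim u^{1/(1-\gamma)}+g.$$

Consequently, either $Z(\tau)\lesssim g(\tau/2)$, or $-Z'\gtrsim Z^{2-2\gamma}$ throughout $[\tau/2,\tau]$. In both cases $Z(\tau)\lesssim\tau^{-1-2\gamma}+g(\tau/2)$. By Cauchy–Schwarz,
$$\int_\tau^{2\tau}u\lesssim\tau^{-\gamma}+(\tau g(\tau/2))^{1/2}.$$
Monotonicity of $\varepsilon$ gives
$$(\tau g(\tau/2))^{1/2}\le\sum_{j\ge-1}2^{j/2}\tau\,\varepsilon(2^j\tau)^2\le2\sum_{j\ge-1}2^{-j/2}\int_{2^{j-1}\tau}^{2^j\tau}\varepsilon^2 .$$
Replace $\tau$ by $2^i\tau$ and sum over $i\ge0$. This proves the asserted bound for $\int_\tau^\infty u$. Thus $Y$ converges to a zero of $\nabla V$, which is a central configuration. ∎

**Proof of the Corollary.** For (a), take singleton clusters and $\varepsilon=e^{-\tau/2}$. For collisions, hypothesis 1 is the Sundman–Sperling estimate $r_{ij}\asymp t^{2/3}$; see [Sp] and [WY2, §4].

For (b), let $B$ consist of all bodies with a given value $A$ of $A_i$. Its centre of mass has acceleration $O(t^{-2})$, so it equals $At+O(\log t)$. The relation $r_{ij}=O(\varepsilon t^{2/3})$ partitions $B$ into clusters. If there is only one cluster, the limit is zero. Otherwise apply Theorem A. ∎

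## 3. Theorem B: the fast motion

Put bodies of mass $1/2$ at $(\pm y,0)$, $(\pm x,0)$ and $(\pm X,0)$, and bodies of small mass $m$ at $(0,\pm\zeta)$. By symmetry, Newton's equations preserve this form. Write
$$z=|\zeta|,\qquad r=|x|,\qquad X=Re^{i\theta},\qquad u\wedge v=\operatorname{Im}(\bar uv).$$
Both $J=\zeta\wedge\dot\zeta$ and $y\wedge\dot y+x\wedge\dot x+X\wedge\dot X$ are conserved. We set the second equal to zero.

The mechanism is as follows. The pair $\pm x$ moves on thin ellipses held at $45^\circ$ to $X$, so tidal torque steadily transfers angular momentum between these two pairs. The ellipses must be repeatedly enlarged and re-aimed. This is done by well-timed excursions of $\pm\zeta$, which draw energy from the tight binary $\pm y$. A binary serves as an energy source in a similar way in Sitnikov's oscillatory motions [Mo] and in Xia's noncollision singularities [Xi].

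The radial equation for $\zeta$ is
$$\ddot z=\frac{J^2}{z^3}-\frac m{4z^2}-\sum_{u\in\{y,x,X\}}\frac z{(z^2+|u|^2)^{3/2}}.\tag{1}$$
For $0\le m,J\le1/4$, it gives
$$\ddot z\ge-4/z^2\ \text{ always},\qquad \ddot z\le-1/(4z^2)\ \text{ if }|y|\le1\le z.\tag{2}$$

An *arrival* is a time at which $z=1$ and $\dot z<0$. A *flight* is the interval between consecutive arrivals. By the first inequality in (2), $\dot z^2\le8/z$ on the part of a flight where $z\ge1$. Hence $z\le3D^{2/3}$ on a flight lasting at most $2D$, for $D\ge2$.

### The Sitnikov limit

Delete $x$ and $X$, and set $m=J=0$. Let $y$ solve $\ddot y=-y/(8|y|^3)$ on a *reference ellipse* with semimajor axis $1/2$ and small eccentricity $e>0$. Its mean anomaly $\varphi$ satisfies $\dot\varphi=1$. The motion of $\zeta$ is then the Sitnikov problem.

We use the following result of Moser [Mo, Ch. III, §5]. Among the initial data at $\zeta=0$, those that escape parabolically without another crossing form a closed curve. This curve separates the data that return from those that escape hyperbolically. For small $e>0$, it crosses its time reverse transversally.

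Let $\Gamma$ be the set of arrival states $(y,\dot y,\zeta,\dot\zeta)$ coming directly and parabolically from infinity, with all orientations of $y$ and $\zeta$ allowed. It is described by the closed condition that $z\ge1$ and $\dot z^2\le8/z$ at all earlier times.

For each phase $\varphi$ there is exactly one such arrival speed $v(\varphi)$. For existence, note that the speeds that turn back in backward time, and those that escape hyperbolically, form disjoint nonempty open sets. For uniqueness, note that the acceleration increases with $z$ on $z\ge1$, so the speed difference of two such solutions would grow in backward time. By closedness, $v$ is continuous and $\Gamma$ is compact.

If $\rho_-\le|y|\le\rho_+$, a solution starting in $\Gamma$ crosses $\zeta=0$ and leaves with
$$\dot z^2\ge 2/\rho_+-2/\rho_-+2(z^2+\rho_-^2)^{-1/2}.$$
So for small $e$ it reaches $z=2$ with positive speed. Fix such an $e<1/4$ to which Moser's result applies. Then there is a phase $\varphi_-$ for which this solution turns back, and a phase $\varphi_+$ for which it escapes hyperbolically.

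### Prescribing the flights

In the full problem we describe $y$ by osculating Kepler elements, with $\varphi$ lifted to $\mathbb R$. We work in the region
$$r\ge t^{1/2},\qquad 10z\le r\le R/10,\qquad r|\dot x|^2\le10,\qquad R|\dot X|^2\le10.\tag{R}$$
Call a solution *normalized* if:

* it starts at time $t_0$ with an arrival $\delta$-close to $\Gamma$;
* $y\wedge\dot y$ initially has its reference value;
* its total energy is that of the reference binary.

**Lemma 1.** We can fix $\delta,J,m>0$ and $D_0$ so that the following holds for large $t_0$. Suppose a normalized solution satisfies (R) up to some arrival, and all its flights so far have lasted at least $D_0$.

(a) If $\varphi\equiv\varphi_-\pmod{2\pi}$ at this arrival, the next arrival comes in time less than $D_0$. If $\varphi\equiv\varphi_+$, there is no next arrival.

(b) Suppose there is a next arrival. On the flight ending there, as long as (R) holds, the ellipse of $y$ stays close to a reference ellipse, $|y|<2/3$, and all mutual distances are bounded below. Moreover,
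$$|\dot\zeta|^2\lesssim 1/z,\qquad\dot\varphi=1+O(1/z).$$
If (R) holds on the whole flight, its crossings of $z=1$ are transversal, and
$$z\asymp(1+\text{time to the nearer end of the flight})^{2/3}.\tag{3}$$

*Proof.* First take $m=0$ and delete $x,X$. This system is smooth at $\zeta=0$. For small $\delta$, every solution starting $2\delta$-close to $\Gamma$ leaves $\{z<1\}$ transversally within a bounded time. With phase $\varphi_-$, it arrives again within a bounded time. With phase $\varphi_+$, it reaches a state with $z>1$ and $\dot z>\sqrt{8/z}$ within a bounded time and without another arrival. By (2), such a state never returns, even in the full problem.

Next consider the full problem, while (R) holds and $|y|\le1$. The torque on $y$ is $O(r^{-3})$, so $y\wedge\dot y$ changes in total by $O(t_0^{-1/2})$. On the part of a flight where $z\ge1$, conservation of energy shows that the Kepler energy of $y$ differs from its reference value by
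$$O(m/z+1/r),\tag{4}$$
with an absolute constant.

It follows that a flight of duration $D$ ends $\delta$-close to $\Gamma$ once $m,J,1/t_0,1/D$ are all below some threshold. Otherwise, let these four quantities tend to zero and pass to a limit at the ends of the flights. We would obtain a Sitnikov solution outside $\Gamma$ with $z\ge1$ and $\dot z^2\le8/z$ at all earlier times, a contradiction.

Fix $J\in(0,\delta/4)$ below this threshold. The bounded-time solutions of the first paragraph now stay away from $\zeta=0$. Their properties therefore persist for small $m$ and large $t_0$. Estimate (4) also holds during these passages, with a constant depending on $J$.

Fix $m$ small and $D_0$ large. By induction, every arrival under consideration is $\delta$-close to $\Gamma$. This proves (a), and (b) follows from (4) and the fact that the perturbing force on $y$ is $O(z^{-3})$. Finally, integrating (2) on $z\ge1$ gives $\dot z^2\asymp1/z-1/z_{\max}$. This yields transversality and (3). ∎

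We will choose the initial values of the *slow variables* $(x,\dot x,X,\dot X)$ in §5. Given them, define normalized solutions indexed by $s\in[0,2\pi]$ as follows. Take $\varphi=s$, $\zeta=1$ and $\dot\zeta=-\tilde v(s)+iJ$, where $\tilde v$ is a close smooth approximation of $v$. Fix the pericentre direction and angular momentum of $y$, and adjust its semimajor axis to obtain the required energy. For small $m$, the implicit function theorem gives a smooth family whose $s$-derivative is bounded independently of $t_0$.

A *plan* is a finite list of *nominal durations* $D_1,\dots,D_k\ge D_0$. Its *nominal end* is $t_0+\sum D_i$. A *tube* for the plan is a compact interval $I$ of parameters such that:

* each solution in $I$ completes $k$ flights satisfying (R);
* the $i$-th flight lasts between $D_i$ and $D_i+\sqrt{D_i}$;
* the value of $\varphi$ at the last arrival maps $I$ onto an interval of length $2\pi$.

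Thus $[0,2\pi]$ is a tube for the empty plan.

Call $D$ *safe* for $I$ if (R) holds on every next flight of a solution in $I$ that ends within time $2D$. In checking this, we may assume $z\le3D^{2/3}$. By Lemma 1(b) and continuity, we may also assume $|y|\le1$.

**Lemma 2.** If $D$ is safe for $I$ and exceeds a fixed constant, then $I$ contains a tube for the plan extended by $D$.

*Proof.* Choose $s_\pm\in I$ whose last phases are $\varphi_\pm$ modulo $2\pi$. The parameters whose next flight ends in time less than $2D$ form a relatively open set, on which the duration is continuous. This set contains $s_-$ but not $s_+$.

Move from $s_-$ towards $s_+$, and let $s_*$ be the first parameter outside the set. By the uniform bounds in Lemma 1(b), any limit of the durations as $s\to s_*$ is the duration of the next flight at $s_*$. So the durations tend to $2D$. Hence there is a subinterval on which the duration ranges exactly over $[D,D+\sqrt D]$.

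By Lemma 1(b) and (3), the increment of $\varphi$ on such a flight is its duration plus $O(D^{1/3})$. The new phases therefore cover an interval of length at least $\sqrt D-2\pi-O(D^{1/3})>2\pi$. Restrict to a subinterval on which they cover length exactly $2\pi$. ∎

**Lemma 3.** On a tube, up to the last arrival, the $s$-derivative of the slow variables at a fixed time is $O((D_1\cdots D_k)^{C_1})$. The constant $C_1$ is independent of the plan and of $t_0$.

*Proof.* Let $\alpha$ be the $s$-derivative of $(\varphi,\zeta,x,X)$. Let $\beta$ be that of $(\dot\zeta,\dot x,\dot X)$ and of the other three elements of $y$. The perturbing force on $y$ is $O(z^{-3})$. So are its position derivatives, and those of the accelerations of $\zeta,x,X$. Hence
$$|\dot\alpha|\lesssim|\beta|+z^{-3}|\alpha|,\qquad|\dot\beta|\lesssim z^{-3}(|\alpha|+|\beta|).$$
Since $z\gtrsim1$ and $|\dot z|\lesssim z^{-1/2}$, the quantity $|\alpha|+z^{3/2}|\beta|$ has logarithmic growth rate $O(z^{-3/2})$. By (3), $\int z^{-3/2}dt\lesssim\log D_i$ on the $i$-th flight. ∎

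## 4. The slow motion

Fix $K\ge8$ with
$$K/20\ge2C_1\sqrt K+1.\tag{5}$$
We will then choose a small $\sigma>0$, and finally a large $t_0$.

*Stage $n$* is the time interval $[t_n,t_{n+1}]$, where $t_n=K^nt_0$. Within it, write $T=t_n$ and $\varepsilon=\varepsilon_n=\varepsilon(\log T)$. Unless stated otherwise, we measure time in units of $T$ and length in units of $T^{2/3}$. This preserves Newton's equations, and the stage becomes $[1,K]$.

All $o(\cdot)$ terms refer to $t_0\to\infty$, uniformly in $n$. The assumption on the gauge gives
$$\varepsilon\gtrsim(\log T)^{-3/5},\qquad\varepsilon_{n+1}/\varepsilon_n=1+o(1).$$
A quantity is *negligible* if it is bounded by a fixed negative power of $T$. It is then smaller than every fixed power of $\varepsilon$. For instance, $y$ and $y\wedge\dot y$ are negligible.

Put $\mu=9/8+2m$, $\nu=\mu+1$, $\kappa=(9\nu/2)^{1/3}$ and $\psi=\arg x-\theta$. Define
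$$P(\psi)=\frac{3\cos^2\psi-1}2,\qquad Q=\frac{r^2P(\psi)}{R^3},\qquad F=2m\Big(\frac1{r^2}-\frac r{(r^2+z^2)^{3/2}}\Big).$$
In (R) we have $F\asymp z^2/r^4$. Taylor expansion, in which the odd terms cancel by symmetry, gives
$$\ddot x=-\frac{\mu x}{r^3}+F\frac xr+\nabla_xQ+O\Big(\frac{r^3}{R^5}+\frac{|y|^2}{r^4}\Big),$$
$$\ddot X=-\frac{\nu X}{R^3}+\nabla_XQ+O\Big(\frac{r^4}{R^6}+\frac{|y|^2+z^2}{R^4}\Big).$$

We use the Kepler quantities
$$h=\frac{|\dot x|^2}2-\frac\mu r,\qquad a=-\frac\mu{2h},\qquad L=x\wedge\dot x,\qquad p=\frac{L^2}\mu,$$
$$A=-\frac{iL\dot x}\mu-\frac xr,\qquad \omega=\arg A-\theta\pmod\pi,\qquad E=\frac{|\dot X|^2}2-\frac\nu R.$$
With the true anomaly $f=\arg x-\arg A$, they satisfy
$$|A|^2=1+2hp/\mu,\qquad r(1+|A|\cos f)=p,\qquad\dot r=(\mu/L)|A|\sin f.\tag{6}$$

Suppose that (R) holds, together with
$$\varepsilon^4\lesssim r\lesssim\varepsilon,\qquad z\lesssim\varepsilon^4,\qquad L\asymp\varepsilon^2,\qquad R\asymp\dot R\asymp1,\qquad E=O(\varepsilon^2).\tag{B}$$
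Then differentiation and conservation of angular momentum give
$$\begin{aligned}
\dot h&=F\dot r+O(\varepsilon^{1/2}), &\dot A&=-i(L/\mu)F\,x/r+O(\varepsilon^{3/2}),\\
\dot L&=-\tfrac32r^2R^{-3}\sin2\psi+O(\varepsilon^4), &\dot E&=-3r^2P(\psi)\dot RR^{-4}+O(\varepsilon^4),\\
\dot\theta&=-L/R^2+\text{negligible}, &\tfrac d{dt}R^{3/2}&=\kappa^{3/2}+O(\varepsilon^2).
\end{aligned}\tag{7}$$

Let $\eta=1/(100K)$ and $\Lambda=\frac58\kappa^{-3}(1-K^{-2})$. A solution is *prepared for stage $n$* if, at time $1$,

* **(P1)** $\varepsilon^2\le E\le3\varepsilon^2$, $\dot R>0$ and $|(R/\kappa)^{3/2}-1|\le\varepsilon$;
* **(P2)** $K^{-1/3}\varepsilon^2\le L\le30\varepsilon^2$;
* **(P3)** $|\omega+\pi/4|\le\eta$;
* **(P4)** $h<0$ and $|\Lambda a^2-E+2K^{-2/3}\varepsilon^2|\le\eta\varepsilon^2$.

These conditions imply $\varepsilon^2/4\le\Lambda a^2\le4\varepsilon^2$.

A *waiting flight* is one of duration $O(T^{1/2})$ in the original units. During it, $z=O(T^{-1/3})$ in stage units, so $F$ is negligible.

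**Lemma 4 (waiting).**

(a) Suppose (R), (B) and $a\asymp\varepsilon$ hold at some time, and only waiting flights occur from then on. For a bounded time, as long as $L\asymp\varepsilon^2$, conditions (R) and (B) persist, $a$ changes by $o(\varepsilon)$, and $\omega$ changes by $o(1)$. Successive pericentres of $x$ are $\asymp\varepsilon^{3/2}$ apart in time. Over each revolution,
$$\text{the mean of }r^2\text{ is }(\tfrac52+o(1))a^2,\qquad\int r^{-3/2}dt\lesssim\log(1/\varepsilon).$$

(b) If the solution is prepared and makes only waiting flights, then $L\asymp\varepsilon^2$ throughout the stage. At any time $K-o(1)$,
$$1.2\,\varepsilon^2\le L-L(1)\le25\varepsilon^2,\qquad|E-2K^{-2/3}\varepsilon^2|\le\big(\tfrac1{4K}+o(1)\big)\varepsilon^2.\tag{8}$$

*Proof.* (a) The persistence statements follow from (7) by continuity, using $p/2\le r\le2a$. We also have
$$(r\dot r)^2=2\mu r-\mu r^2/a-L^2,\qquad\tfrac d{dt}(r\dot r)=\mu/r-\mu/a+O(\varepsilon^2).$$
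Here $p/a\asymp\varepsilon^3$. On the length scale $a$ and the time scale $a^{3/2}$, the motion of $r$ therefore converges, away from $r=0$, to a radial Kepler motion. A passage through $\{r<\rho\}$, with $\rho\le a/2$, takes time $O(\rho^{3/2})$, because $r\dot r=O(\rho^{1/2})$ and $\frac d{dt}(r\dot r)\gtrsim1/\rho$ there.

This gives the period. It also gives the mean, since $r^2$ has mean $\frac52a^2$ on a radial Kepler orbit. Finally, $|\dot r|\gtrsim r^{-1/2}$ for $p\le r\le a/2$, so the integral is $O(\log(a/p))$.

(b) Where $r\ge\varepsilon^2$, (6) gives $\psi=\omega+o(1)$ modulo $\pi$. Elsewhere $r^2\le\varepsilon^4$. So in (7) we may replace $\psi$ by $\omega_1=\omega(1)$, at a cost of $o(\varepsilon^2)$. By (P3), $\dot L\ge-o(\varepsilon^2)$, and therefore $L\asymp\varepsilon^2$ persists.

Now average over revolutions, using $R=\kappa t^{2/3}+o(1)$ in $C^1$. At time $K-o(1)$ we obtain
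$$L-L(1)=-\frac{6\Lambda a^2\sin2\omega_1}{1+1/K}+o(\varepsilon^2),\qquad E-E(1)=-4P(\omega_1)\Lambda a^2+o(\varepsilon^2).$$
Since $|4P(\omega_1)-1|\le6\eta$, conditions (P3) and (P4) give (8). ∎

Because $\dot L=O(\varepsilon^2)$, the condition $L\asymp\varepsilon^2$ in (a) also persists for any time $O(\varepsilon)$, whatever $\omega$ is. The proof of Lemma 4 used only upper bounds on $z$ and $|y|$. It therefore shows that all waiting flights used below are safe.

Next, take a solution as in Lemma 4(a), with a pericentre at time $t^*$. Freeze $p$ at its value there, and put $S=(p^3/\mu)^{1/2}\asymp\varepsilon^6$. A *kick* is a flight of nominal duration $\sigma S$ that starts at a time $t^*+uS$, with $|u|\le\frac12+o(1)$, and with slow variables negligibly close to those of this solution.

**Lemma 5 (kicks).** For small $\sigma$, kicks are safe, and (B) holds during them. A kick decreases $\omega$ by an amount $\asymp\sigma^{7/3}$. If $u=\pm\frac12+o(1)$, the change in $h$ has sign $\pm$ and size $\asymp\sigma^{7/3}/p$. The constants are independent of $\sigma$.

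*Proof.* In the units $p$ and $S$, the waiting solution converges near $t^*$ to the Kepler parabola $r=1/(1+\cos f)$. This parabola reaches $|f|=\pi/2$ at $|u|=2/3$. So at the start of a kick, $r\asymp p$ and $\cos f\gtrsim1$. If $u=\pm\frac12+o(1)$, then also $\pm\sin f\gtrsim1$.

On a flight lasting at most $2\sigma S$, we have $z\lesssim\sigma^{2/3}p$. In the units $p$ and $S$, both $x$ and $\dot x$ change by $O(\sigma)$. Thus (R), (B) and the inequalities above persist.

By (3), a kick has $\int F\,dt\asymp\sigma^{7/3}p^{-1/2}$. By (6) and (7),
$$\dot\omega=-\frac{LF\cos f}{\mu|A|}+O(\varepsilon^{3/2}),\qquad\dot h=\frac{\mu|A|F\sin f}L+O(\varepsilon^{1/2}).$$
Integrating proves the lemma. ∎

The next lemma lets us choose one kick for a whole tube.

**Lemma 6 (comparison).** Let $\sigma$ be small and $N$ fixed. Consider two solutions whose slow variables differ by $O(T^{-1})$ at time $1$. Suppose that in this stage each makes only waiting flights as in Lemma 4(a) and at most $N$ kicks. Suppose their kicks can be paired so that corresponding endpoints differ by $O(T^{-1/4})$. Then their slow variables differ negligibly on their common time interval.

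*Proof.* Mark the second solution by tildes. Put $w=T^{-2/15}$ and
$$\Delta=|x-\tilde x|+|X-\tilde X|+r^{3/2}\big(|\dot x-\dot{\tilde x}|+|\dot X-\dot{\tilde X}|\big).$$
Setting $y=0$ changes the accelerations of $x$ and $X$ by $O(wr^{-3})$. They then become functions of $(x,X,z)$ with first derivatives $O(r^{-3})$. Hence, while $|x-\tilde x|+|X-\tilde X|\le r/2$,
$$\dot\Delta\lesssim r^{-3/2}(\Delta+|z-\tilde z|+w).\tag{9}$$

For each pair of kicks, remove an interval of length $T^{-1/5}$ from both ends of their intersection, and call the remainder the *core*. By (3), $z,\tilde z=O(w)$ outside the cores and at their endpoints, while $z\asymp\tilde z$ on each core.

Suppose $\Delta$ is negligible at the start of a core. On the core, all slow positions move by $O(\sigma p)$, so (9) applies throughout. Equation (1) reads
$$\ddot z=G(z,r,R)+O(T^{-2/3}z^{-3}),$$
$$G=-\frac{1+m/4}{z^2}-\frac z{(z^2+r^2)^{3/2}}-\frac z{(z^2+R^2)^{3/2}}.$$
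Since $z\lesssim\sigma^{2/3}r$, we have $G_z\ge z^{-3}$ and $|G_r|+|G_R|\lesssim z^{-3}$. At an interior maximum of $|z-\tilde z|$, the second derivative test gives $|z-\tilde z|\lesssim\Delta+T^{-2/3}$. Including the endpoints, we obtain
$$\sup_{\rm core}|z-\tilde z|\lesssim w+\sup_{\rm core}\Delta.$$
These constants are independent of $\sigma$, and $\int_{\rm core}r^{-3/2}dt=O(\sigma)$. For small $\sigma$, (9) therefore shows that $\Delta+w$ at most doubles on a core.

Outside the cores, apply Gronwall's inequality to (9). By Lemma 4(a),
$$\int r^{-3/2}dt\lesssim\varepsilon^{-3/2}\log(1/\varepsilon)\lesssim(\log T)^{9/10}\log\log T=o(\log T).$$
Altogether $\Delta\le T^{o(1)}w$. This is negligible, which also justifies the use of (9) by continuity. ∎

Fix $\sigma$ so that Lemmas 5 and 6 hold and each kick changes $\omega$ by less than $\eta/4$. Then fix $N$ so that $N$ kicks decrease $\omega$ by more than $2\pi$ in total.

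## 5. Proof of Theorem B

Choose the slow variables at $t_0$ so that they are prepared for stage $0$ and the total angular momentum in the first plane is zero. For example, take $R=\kappa$, $E=2\varepsilon^2$, $L=\varepsilon^2$ and $\omega=-\pi/4$, with $a$ determined by (P4).

We construct nested tubes with the following property:

> At the start of stage $n$, the nominal end of the plan lies in $[t_n,t_n+2t_n^{1/2}]$ in the original units, and every solution in the tube is prepared for stage $n$.

This holds for $n=0$.

In the original units, stage $j$ will add flights with nominal durations between $t_j^{1/2}$ and $t_j$. All but at most $N$ of them will be at most $2t_j^{1/2}$. In particular, stage $j$ adds at most $Kt_j^{1/2}$ flights. Two consequences follow:

* At most $2\sqrt{KT}$ flights precede stage $n$.
* Throughout stage $n$, actual and nominal arrival times differ by at most $\sum\sqrt{D_i}=O(T^{3/4})$. In stage units this is $O(T^{-1/4})$.

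**Step 1: wait, and shrink the tube.** In the original units, consider the nominal durations
$$D=T^{1/2}+2iT^{1/4},\qquad0\le i\le T^{1/4}/2.$$
The windows $[D,D+\sqrt D]$ are disjoint. So Lemmas 2 and 4 give at least $T^{1/5}$ disjoint subtubes. Keep the shortest.

Repeat until the nominal end first exceeds $K-\varepsilon$ in stage units. This takes at least $K\sqrt T/4$ flights, so the resulting tube has length at most $2\pi T^{-K\sqrt T/20}$.

Apply Lemma 3 to the tube with which the stage began. It bounds the $s$-derivative of the slow variables at time $T$, in the original units, by $O(T^{2C_1\sqrt{KT}})$. By (5), across the new tube these values differ by $O(T^{-\sqrt T})$. Thus the initial hypothesis of Lemma 6 holds for any two solutions in this tube.

In particular, the present value of $E$ is constant across the tube up to a negligible error. Let $E'$ be its value for one solution, expressed in the units of stage $n+1$. By (8),
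$$|E'/\varepsilon_{n+1}^2-2|\le\tfrac18+o(1).\tag{10}$$
Define a target semimajor axis $a_*>0$, in those units, by
$$\Lambda a_*^2=E'-2K^{-2/3}\varepsilon_{n+1}^2.$$
Let $h_*$ be the corresponding energy in the units of stage $n$. Then $-h_*\asymp1/\varepsilon$.

**Step 2: one kick can set $h$ to $h_*$.** Append waiting flights of nominal duration $T^{-1/2}$, in stage units, for two revolutions of $x$. This gives nested tubes $I_0\supset I_1\supset\cdots$. Choose a solution in the last tube, and one of its pericentres $t^*$ such that $[t^*-S,t^*+S]$ lies in this time span. By Lemma 6, every solution in $I_j$ is negligibly close to the chosen solution in the slow variables, up to the end of the plan of $I_j$.

For each $j$ whose nominal end lies in $[t^*-S/2,t^*+S/2]$, Lemmas 2 and 5 give a tube $I_j'\subset I_j$ in which the next flight is a kick.

Since $1/p\asymp\varepsilon^{-4}\gg\varepsilon^{-1}$, Lemma 5 shows that the final value of $h$ is below $h_*$ for the first such $j$, and above $h_*$ for the last.

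By Lemma 6, the final value of $h$ varies negligibly over $I_j'\cup I_{j+1}'$. Here the final times themselves differ negligibly, and $|\dot h|$ is bounded by a power of $1/\varepsilon$. Hence, for some $j$, the final value of $h$ is negligibly close to $h_*$ throughout $I'_j$. Keep this tube. On it, $a\asymp\varepsilon$ again, so Lemma 4(a) applies afterwards.

**Step 3: restore the angle.** Perform Step 2 at least once, always with the same target $h_*$. Each kick decreases $\omega$ by less than $\eta/4$ and by at least a fixed positive amount. Between kicks, $\omega$ changes by $o(1)$. Across each tube it varies negligibly.

So after at most $N$ kicks we have $|\omega+\pi/4|\le\eta/2$ modulo $\pi$ throughout the tube. This takes time $O(\varepsilon^{3/2})=o(\varepsilon)$, and so ends before time $K$. Append waiting flights until the nominal end first reaches $K$.

**Step 4: the solutions are prepared again.** During Steps 2 and 3, $E$ and $L$ change by $O(\varepsilon^3)$, by (7). Passing to the units of stage $n+1$ multiplies $E$ by $K^{2/3}$, $L$ by $K^{-1/3}$, and $R^{3/2}$ by $K^{-1}$.

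* (P1) follows from (10) and the last equation of (7), which gives $|(R/\kappa)^{3/2}-1|\le(\varepsilon+O(\varepsilon^2))/K$ in the new units.
* (P2) follows from (8), since $1.2>1$ and $55K^{-1/3}<30$.
* (P3) follows from Step 3 and Lemma 4(a).
* (P4) follows from the definition of $a_*$, since in the new units $a=(1+o(1))a_*$ and $E=E'+o(\varepsilon^2)$.

All constants are independent of $n$, so one large $t_0$ works for every stage. This completes the induction.

The nested compact tubes have a common parameter. Its solution exists and is collision-free for all $t\ge t_0$, and it satisfies (B) and (7) in every stage. In the original units,
$$|y|+z+r\lesssim\varepsilon(\log t)\,t^{2/3},\qquad R=\kappa t^{2/3}\big(1+O(\varepsilon(\log t))\big),$$
and
$$-\dot\theta=\frac{L+y\wedge\dot y}{R^2}\asymp\frac{\varepsilon(\log t)^2\,t^{1/3}}{t^{4/3}}=\frac{\varepsilon(\log t)^2}t .$$
This proves Theorem B. ∎
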